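\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\osc}{osc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\title[Minimizers in every knot class]{M\"obius-invariant self-avoidance energies with a minimizer in every knot class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Freedman, He, and Wang the M\"obius energy attains its minimum in every prime knot class. Kusner and Sullivan conjectured that it does so in no composite class. We consider their family of M\"obius-invariant energies, given by a function $L$ of the conformal angle, and prove that for an open and dense set of integrands $L$ \emph{every} tame knot class contains a minimizer, and that the minimizers are of class $C^{1,\alpha}$. This covers the sine energy, as well as the sum of the M\"obius energy and any positive multiple of the sine energy. The main step is to show that these energies are strictly subadditive under connected sums.
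\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and outline}
Knot energies were invented to select an optimal representative of each knot class; see \cite[Section 2]{oh08}. The best known one is J.~O'Hara's M\"obius energy \cite{oh91}. By a formula of P.~Doyle and O.~Schramm it is, up to an additive constant, the member $L=1-\cos$ of the family
\begin{equation}\label{eq:EL}
E_L(\gamma):=\int_\gamma\int_\gamma\frac{L(\vt(x,y))}{|x-y|^2}\,dx\,dy
\end{equation}
introduced by R.~B.~Kusner and J.~M.~Sullivan \cite{KS}. The \emph{conformal angle} $\vt(x,y)\in[0,\pi]$ is the angle between the two oriented circles through $x$ and $y$ that are tangent to $\gamma$ at $x$ and at $y$, respectively. Every $E_L$ is M\"obius invariant.

A second classical member of this family is the \emph{sine energy} $E_{\sin}$ \cite[Section 4]{KS}. R.~Langevin and O'Hara \cite[Section 5]{LO} expressed it through the imaginary part of the infinitesimal cross ratio. They showed that it bounds the average crossing number and is self-repulsive in a weak sense. B.~K\"afer and H.~von der Mosel \cite{KvdM} began the analysis of a scale $E^\tau$ of such energies on non-smooth sets of any dimension, and their work is our starting point. On curves $E^\tau$ has the integrand $L=\sin^{1+\tau}$, so that $E^0=E_{\sin}$.

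Does any of these energies produce an optimal shape for every knot? For the M\"obius energy, M.~Freedman, Z.-X.~He, and Z.~Wang \cite[Theorem 4.3]{FHW} found minimizers in all \emph{prime} classes. In a composite class a minimizing sequence may contract one summand to a point. M\"obius transformations are of no help here, because they enlarge one summand by shrinking the other. On numerical evidence Kusner and Sullivan \cite{KS} conjectured that this degeneration always occurs: the infimum of $E_{1-\cos}$ should be additive under connected sums and should not be attained in composite classes.

More singular energies do have minimizers in all classes \cite{oh94}, but they are not M\"obius invariant; see the discussion in \cite[Section 2.4]{oh08}. In the critical regime, recent existence results concern symmetric prime knots \cite{BGRM}, or limits of minimizing sequences that are critical away from finitely many points \cite{BRSV}. To our knowledge no M\"obius-invariant self-avoidance energy was known to have a minimizer in every knot class. We show that a generic member of the family \eqref{eq:EL} has this property.

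\subsection{Main results}
A \emph{knot} is an oriented, closed, embedded, regular $C^1$-curve in $\S^3=\R^3\cup\{\infty\}$. It is \emph{long} if it passes through $\infty$, \emph{bounded} if it does not, and \emph{round} if it is a circle or a line. Its ambient isotopy class $[\gamma]$ is called a \emph{knot class}, and every tame class arises in this way. We set
\[
E_L[\K]:=\inf\{E_L(\gamma):[\gamma]=\K\}.
\]

\begin{defin}[Admissible integrands]\label{def:adm}
A function $L\in C^2([0,\pi])$ is \emph{admissible} if $L(0)=0$ and $L\ge c\sin$ on $[0,\pi]$ for some $c>0$.
\end{defin}

Among all non-negative $C^2$-functions on $[0,\pi]$ that vanish at $0$, the admissible ones form an open and dense set in the $C^2$-topology. Their decisive feature is that $L'(0)>0$.

\begin{thm}[Minimizers in every knot class]\label{thm:main}
Let $L$ be admissible. Then every knot class $\K$ contains a knot $\gamma$ with $E_L(\gamma)=E_L[\K]<\infty$. Every such minimizer is of class $C^{1,\alpha}$ for some $\alpha=\alpha(L,\K)>0$.
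\end{thm}

The reason is that any two non-round knots can be joined with a gain of energy.

\begin{thm}[Strict subadditivity]\label{thm:sub}
Let $L$ be admissible, and let $\gamma_1,\gamma_2$ be non-round knots of finite energy. Then there is a knot $\gamma$ with $[\gamma]=[\gamma_1]\#[\gamma_2]$ and
\[
E_L(\gamma)<E_L(\gamma_1)+E_L(\gamma_2).
\]
\end{thm}

Together the two theorems show that both parts of the Kusner--Sullivan conjecture fail when $1-\cos$ is replaced by any admissible integrand. We single out two cases.

\begin{cor}\label{cor:main}
Let $E$ be the sine energy, or let $E=E_{1-\cos}+\lambda E_{\sin}$ with an arbitrary $\lambda>0$. Then $E$ attains its minimum in every knot class, and $E[\K_1\#\K_2]<E[\K_1]+E[\K_2]$ for all non-trivial classes $\K_1,\K_2$.
\end{cor}

The original conjecture is the case $\lambda=0$, and we do not decide it. Our argument is also specific to curves, where the conformal angle of a smooth object vanishes to second order on the diagonal.

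\subsection{Strategy of proofs}
That strict subadditivity restores compactness is a principle of P.-L.~Lions \cite{Li}. The closest geometric model is the construction of Willmore minimizers of every genus by L.~Simon \cite{Si} and by M.~Bauer and E.~Kuwert \cite{BK}. From the latter we take the idea of inverting one summand at a point and inserting a small copy into the other. Their gain of energy comes from the second fundamental forms at the two gluing points. Ours comes from the triangle inequality, applied on many scales, and requires no regularity theory.

In Section \ref{sec:glue} we invert $\gamma_2$ at a point $p_2$, scale it by $\eps$, and superpose it on $\gamma_1$ near a point $p_1$. Theorem \ref{thm:glue} shows that this lowers the energy for small $\eps$ provided that
\begin{equation}\label{eq:intro}
\int_{\gamma_1}\int_{\gamma_2}\frac{\min\{\vt(p_1,x),\vt(p_2,y)\}-C_L\,\vt(p_1,x)\vt(p_2,y)}{|x-p_1|^2\,|y-p_2|^2}\,dy\,dx>0 .
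\end{equation}
If $\vt(p_i,x)$ is comparable to $|x-p_i|^2$, as at a generic point of a smooth knot, then the first term diverges logarithmically and the second is finite. A knot of finite energy need not have such points, since it may consist of circular arcs. In Section \ref{sec:points} we prove that \eqref{eq:intro} can nevertheless be achieved on any two non-round knots.

Section \ref{sec:exist} shows that a minimizing sequence can only degenerate by splitting into two non-trivial summands, which Theorem \ref{thm:sub} excludes by induction. The a priori estimates needed there rest on the observation in Section \ref{sec:curv} that the sine energy controls the $L^1$-norm of the global curvature of O.~Gonzalez and J.~H.~Maddocks \cite{GM}, a quantity studied in \cite{SvdM}. Pointwise inequalities for the energy density are proved in Appendix \ref{app:angles}, and estimates for graphs in Appendix \ref{app:graphs}.

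\section{Finite energy controls the curvature}\label{sec:curv}
We fix an admissible $L$, normalized so that $L\ge\sin$, and write $E:=E_L$. For $X\subset\gamma$ we denote by $E(X)$ the integral \eqref{eq:EL} over $X\times X$. M\"obius transformations are taken to preserve orientation, so they preserve knot classes. Constants $c,C>0$ may change from line to line. They may depend on $L$, and in Section \ref{sec:sum} also on the given knots.

\subsection{Inversions and parametrizations}
Let $T_x$ be the unit tangent at $x\in\gamma$, and put
\[
\iota(x):=-\frac{x}{|x|^2},\qquad \Psi(a,z):=D\iota(z)a=\frac{2\langle a,z\rangle z}{|z|^4}-\frac{a}{|z|^2}.
\]
Then $\iota$ is a M\"obius involution, and $\vt(x,y)=\angle(T_x,\Psi(T_y,y-x))$. On a bounded knot $\vt$ is continuous, with value $0$ on the diagonal. On a long knot the tangent has the same limit $T_\infty$ at both ends.

For $p\in\gamma\cap\R^3$ set $\gamma^p:=\iota(\gamma-p)$ and $d\mu_p(y):=|y-p|^{-2}dy$. As in the argument of Doyle and Schramm (see \cite[Section 3.3]{LO}), $\gamma^p$ is a long knot with $T_\infty=T_p$. Its length measure is the image of $\mu_p$, and its tangent at the image of $y$ makes the angle $\vt(p,y)$ with $T_\infty$. The potential and the energy measure are
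\[
V(p):=\int_\gamma L(\vt(p,y))\,d\mu_p(y),\qquad \nu(X):=\int_{\gamma\cap X}V(p)\,dp .
\]
The measure $\nu$ has total mass $E(\gamma)$, and M\"obius transformations carry the energy measure of a knot to that of its image.

Fix a unit vector $e$, and let $z^*$ be the rotation of $z$ by $\pi$ about the axis $\R e$. The function $\Lambda(a,b):=|a||b|L(\angle(a,b))$, extended by $0$, is locally Lipschitz on $\R^3\times\R^3$. For a triple $A=(a,b,z)\in(\R^3)^3$ with $z\neq-e$ put
\[
F(A):=\Lambda\big(\Psi(e+a,e+z),e+b\big),\qquad \Delta_1A:=a-b,\qquad \Delta_2A:=a+b-2z .
\]
A curve $s\mapsto se+u(s)$ then has the energy
\[
\iint\frac{F(Ju(s,t))}{|s-t|^2}\,ds\,dt,\qquad\text{where}\quad Ju(s,t):=\Big(u'(s),u'(t),\frac{u(s)-u(t)}{s-t}\Big).
\]
Vectors, triples and functions are called \emph{normal} if they are perpendicular to $e$. For a normal $C^1$-function $u$ on a compact interval $I$ we call this curve $\graph u$, and we use the scale-invariant norm
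\[
\|u\|_I:=\sup_I\frac{|u|}{|I|}+\sup_I|u'|+\iint_{I\times I}\frac{|\Delta_2Ju|}{|s-t|^2}\,ds\,dt+\Big(\iint_{I\times I}\frac{|\Delta_1Ju|^2}{|s-t|^2}\,ds\,dt\Big)^{1/2}.
\]
It is finite for smooth $u$. By Lemma \ref{lem:graph} smooth knots therefore have finite energy, and $E[\K]<\infty$ for every $\K$.

\subsection{Global curvature}
For distinct $x,y\in\gamma\cap\R^3$ let
\[
\Gamma(x,y):=\frac{2\,T_x\times(y-x)}{|y-x|^2}=-2\,T_x\times\iota(y-x),\qquad k(x):=\sup_{y\ne x}|\Gamma(x,y)|.
\]
Then
\begin{equation}\label{eq:Gamma}
|\partial_y\Gamma(x,y)|=\frac{2\sin\vt(x,y)}{|x-y|^2},\qquad |\Gamma(x,y)-\Gamma(y,x)|\le\frac{2\vt(x,y)}{|x-y|}.
\end{equation}
Indeed, $\partial_y\Gamma=-2T_x\times\Psi(T_y,y-x)$. Moreover $(T_x+T_y)\times(y-x)=(T_x-\xi)\times(y-x)$, where $\xi$ is the unit vector in the direction of $\Psi(T_y,y-x)$.

\begin{lem}[Curvature bound]\label{lem:curv}
Let $\gamma$ be a knot of finite energy.
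\begin{enumerate}
\item[(i)] $k\le 2V+4/\diam\gamma$, where the last term is $0$ if $\gamma$ is long.
\item[(ii)] $T$ is a locally absolutely continuous function of arclength. Wherever $T'_x$ exists, $\Gamma(x,y)\to T_x\times T_x'$ as $y\to x$, and hence $|T_x'|\le k(x)$.
\item[(iii)] If $\gamma$ is long, its length in any ball of radius $r$ is at most $(2+2E(\gamma))r$.
\item[(iv)] If $E(\gamma)<\pi/4$, then $[\gamma]$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Gamma} the variation of $\Gamma(x,\cdot)$ on $\gamma\setminus\{x\}$ is at most $2V(x)$. Since $|\Gamma(x,y)|\le2/|x-y|$, this gives (i).

The sine of the angle between $T_x$ and $y-x$ is at most $k(x)|x-y|/2$. So $|T(s+h)-T(s)|\le Ch\,(k(s)+k(s+h))$ for small $h>0$, locally uniformly in the arclength $s$. Divide by $h$, integrate over $[s_1,s_2]$ and let $h\to0$ to get $|T(s_2)-T(s_1)|\le C\int_{s_1}^{s_2}k$. The rest of (ii) is Taylor's formula.

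In particular, a long knot has total curvature at most $2E(\gamma)$. For $X(x):=(x-z)/\max\{r,|x-z|\}$ the function $\langle T,X'\rangle$ is non-negative along $\gamma$ and equals $1/r$ in $B_r(z)$. An integration by parts yields (iii). For (iv) we may assume that $\gamma$ is long. Its total curvature is less than $\pi/2$, so $\langle T,T_\infty\rangle>0$ and $\gamma$ is a graph over a line.
\end{proof}

\section{Connected sums save energy}\label{sec:sum}
By M\"obius invariance it suffices to prove Theorem \ref{thm:sub} for bounded knots. On a bounded knot $\gamma$ the intrinsic distance $d_\gamma$ is comparable to the Euclidean one. We put
\[
W(p):=\int_\gamma\vt(p,y)\,d\mu_p(y),\qquad W_r(p):=\int_{d_\gamma(p,y)\le r}\vt(p,y)\,d\mu_p(y).
\]
If $E(\gamma)<\infty$, then $W\in L^1(\gamma)$, because $\vt\le2L(\vt)$ near the diagonal. For two knots and points $p_i\in\gamma_i$ let
\[
G(p_1,p_2):=\int_{\gamma_1}\int_{\gamma_2}\min\{\vt(p_1,x),\vt(p_2,y)\}\,d\mu_{p_2}(y)\,d\mu_{p_1}(x)\in[0,\infty].
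\]

\subsection{Gluing at good points}\label{sec:glue}
\begin{defin}[Good points]
A point $p\in\gamma$ is \emph{good} if $T$ is differentiable at $p$, if $W(p)<\infty$, and if $E(\gamma\cap B_r(p))=o(r)$ as $r\to0$.
\end{defin}

Almost every point of a bounded knot of finite energy is good. To check the last condition, let $p$ be a common Lebesgue point of the functions $W_{1/j}$, $j\in\mathbb N$, with $W(p)<\infty$. Then $\limsup_{r\to0}E(\gamma\cap B_r(p))/r\le CW_{1/j}(p)$, which tends to $0$ as $j\to\infty$.

\begin{thm}[Gluing]\label{thm:glue}
There is a constant $C_L$, depending only on $L$, with the following property. Let $\gamma_1,\gamma_2$ be bounded non-round knots of finite energy with good points $p_1,p_2$ such that
\begin{equation}\label{eq:crit}
G(p_1,p_2)>C_L\,W(p_1)W(p_2).
\end{equation}
Then $[\gamma_1]\#[\gamma_2]$ contains a knot of energy less than $E(\gamma_1)+E(\gamma_2)$.
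\end{thm}

\begin{proof}
For a normal function $w$ abbreviate $N_r(w):=\max\{\|w\|_{[r,4r]},\|w\|_{[-4r,-r]}\}$.

\emph{Step 1: Normal forms.} Rotate the knots so that $T_{p_i}=e$, and let $\tilde\gamma_i:=\gamma_i^{p_i}$. The vector $e\times\iota(y-p_i)=-\Gamma(p_i,y)/2$ has a limit as $y\to p_i$. Hence both ends of $\tilde\gamma_i$ are asymptotic to the same line, and after a translation this line is $\R e$. Since $\tilde\gamma_1$ is not round, it does not contain this axis. So we may also arrange that $0\notin\tilde\gamma_1$.

The ends of $\tilde\gamma_2$ are the graph of a normal function $v$ with $v(\tau),v'(\tau)\to0$ as $|\tau|\to\infty$. As $p_2$ is good, $v'$ is integrable, and the part of this graph over $\{|\tau|\ge r\}$ has energy $o(1/r)$. Lemma \ref{lem:graph} gives $N_r(v)=o(1/r)$ as $r\to\infty$.

The knot $\iota(\tilde\gamma_1)$ is a bounded M\"obius image of $\gamma_1$, in which $0$ corresponds to $p_1$. Near $0$ it is the graph of a normal function $u$, and $u(s)=o(s^2)$ because $\tilde\gamma_1$ is asymptotic to the axis. We have
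\begin{equation}\label{eq:ang0}
|u'(s)|\le C\Big(\vt\big(0,se+u(s)\big)+\frac{|u(s)|}{|s|}\Big),\qquad\int\vt\big(0,se+u(s)\big)\,\frac{ds}{s^2}<\infty .
\end{equation}
So Lemma \ref{lem:graph} gives $N_r(u)=o(r)$ as $r\to0$.

Now shrink both $\tilde\gamma_i$ by a small factor. This corresponds to enlarging the $\gamma_i$, and it multiplies both sides of \eqref{eq:crit} by the same number. We then have regular $C^1$-parametrizations
\[
f(s)=se+u(s),\quad s\in[-10,10],\qquad g(\tau)=\tau e+v(\tau),\quad\tau\in\R,
\]
of the closed curve $\iota(\tilde\gamma_1)$ and of $\tilde\gamma_2$, where $u$ is normal for $|s|\le8$ and $v$ is normal for $|\tau|\ge1/8$.

\emph{Step 2: The glued knots.} Fix a smooth function $\chi$ with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. For small $\eps>0$ set
\[
u_\eps(s):=(1-\chi(s/\eps))u(s),\qquad v_\eps(s):=\eps\chi(s)v(s/\eps).
\]
By Step 1 and Lemma \ref{lem:cutoff} there is a bounded non-decreasing function $\omega$ on $(0,\infty)$, independent of $\eps$ and with $\omega(0+)=0$, such that
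\begin{align}
N_r(u_\eps)&\le r\,\omega(r)\quad(r\le2),& N_r(v_\eps)&\le\frac\eps r\,\omega\Big(\frac\eps r\Big)\quad(r\ge\eps/4),\label{eq:N}\\
|u_\eps'(s)|&\le|s|\,\omega(|s|)\quad(|s|\le10),&|v_\eps(t)|+|t\,v_\eps'(t)|&\le\eps\,\omega\Big(\frac\eps{|t|}\Big)\quad(t\ne0).\label{eq:pt}
\end{align}
The same bounds hold for $u$ and $\eps v(\cdot/\eps)$. By shrinking enough in Step 1 we make $\omega(8)$ so small that the smallness hypotheses of the appendices hold wherever we use them.

Consider the curves
\[
f_\eps=se+u_\eps,\qquad h_\eps=se+u_\eps+v_\eps,\qquad \hat h_\eps=se+u_\eps+v_\eps^*
\]
on $[-10,10]$, and $g_\eps=se+v_\eps$ on $\R$. Let $|t|\le|s|\le10$. By \eqref{eq:pt}, the difference quotient of $h_\eps$ at $(s,t)$ differs by $O(\sqrt\eps)$ from that of $\eps g(\cdot/\eps)$ if $|s|\le\sqrt\eps$, and from that of $f$ if $|s|\ge\sqrt\eps$. Also $h_\eps(s)=f(s)$ for $|s|\ge2$. As $f$ is embedded and $g$ is bi-Lipschitz, $h_\eps$ is a knot for small $\eps$, and
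\begin{equation}\label{eq:bilip}
|h_\eps(s)-h_\eps(t)|\ge c|s-t|\qquad\text{for }|t|\le2 .
\end{equation}
The same is true for $\hat h_\eps$ and $f_\eps$, and for $g_\eps$ without restriction on $t$.

The sphere $\partial B_{\sqrt\eps}(0)$ meets $h_\eps$ in two points. The inner and outer arcs arise from those of $\eps g(\cdot/\eps)$ and $f$ by adding functions of small Lipschitz constant, so linear interpolation deforms them through embedded arcs. Therefore $h_\eps$ belongs to $[\gamma_1]\#[\gamma_2]$. So does $\hat h_\eps$, since $z\mapsto z^*$ is a rotation.

\emph{Step 3: The energy.} Write $A:=Ju_\eps(s,t)$ and $B:=Jv_\eps(s,t)$. For $|t|\le|s|$ put
\[
D:=\begin{cases}\frac12F(A+B)+\frac12F(A+B^*)-F(A)-F(B)&\text{if }|s|\le10,\\ -F(B)&\text{if }|s|>10.\end{cases}
\]
Note that $D=0$ if $|t|\ge2$ or $|s|\le\eps$. We call $(s,t)$ a \emph{nearby} pair if $1/2\le t/s\le1$, and a \emph{distant} pair if $-1\le t/s<1/2$. The next two lemmas are proved below.

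\begin{lem}[Cut-offs and nearby pairs]\label{lem:near}
As $\eps\to0$,
\[
E(f_\eps)\le E(\gamma_1)+o(\eps),\qquad E(g_\eps)\le E(\gamma_2)+o(\eps),\qquad\iint_{\rm nearby}\frac{D}{|s-t|^2}\,ds\,dt\le o(\eps).
\]
\end{lem}

\begin{lem}[Distant pairs]\label{lem:far}
One has
\[
\limsup_{\eps\to0}\frac1\eps\iint_{\rm distant}\frac{D}{|s-t|^2}\,ds\,dt\le\int_{\tilde\gamma_1}\int_{\tilde\gamma_2}\kappa(T_x,T_y)\,dy\,dx,
\]
where
\begin{equation}\label{eq:kappa}
\kappa(\xi,\eta):=\tfrac12\Lambda(\xi,\eta)+\tfrac12\Lambda(\xi,\eta^*)-\Lambda(\xi,e)\langle\eta,e\rangle-\Lambda(e,\eta)\langle\xi,e\rangle .
\end{equation}
\end{lem}

By the symmetry of the energy density,
\[
\tfrac12E(h_\eps)+\tfrac12E(\hat h_\eps)-E(f_\eps)-E(g_\eps)=2\iint_{|t|\le|s|}\frac{D}{|s-t|^2}\,ds\,dt .
\]
The two lemmas and the bound for $\kappa$ in Lemma \ref{lem:kernel} now yield
\[
\limsup_{\eps\to0}\frac{\frac12E(h_\eps)+\frac12E(\hat h_\eps)-E(\gamma_1)-E(\gamma_2)}{2\eps}\le-c_1G(p_1,p_2)+C_1W(p_1)W(p_2).
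\]
With $C_L:=C_1/c_1$ the right-hand side is negative. So for small $\eps$ one of $h_\eps,\hat h_\eps$ is the desired knot.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:near}]
Both entries of a nearby pair lie in $\pm[r,4r]$, where $r$ is the power of $2$ with $r\le|t|<2r$. Sums below run over powers of $2$. By Lemma \ref{lem:small}(iii), \eqref{eq:R} and \eqref{eq:N},
\[
\iint_{\rm nearby}\frac{D}{|s-t|^2}\,ds\,dt\le C\sum_{\eps/4\le r\le2}\eps\,\omega(r)\,\omega\Big(\frac\eps r\Big)\Big(r+\frac\eps r\Big)\le C\eps\,\omega(\sqrt\eps).
\]

The curve $f_\eps$ arises from $f$ by adding $\phi=u_\eps-u$, which is supported in $\{|s|\le2\eps\}$. The curve $g_\eps$ arises from $\eps g(\cdot/\eps)$ by adding $\phi=v_\eps-\eps v(\cdot/\eps)$, which is supported in $\{|s|\ge1\}$. In both cases \eqref{eq:N} gives $\sum_rN_r(\phi)=o(\eps)$. By Lemmas \ref{lem:small}(ii) and \ref{lem:graph} and by \eqref{eq:R}, the contribution of the nearby pairs to the energy grows by at most $C\sum_rN_r(\phi)$. On the distant pairs where $J\phi\ne0$, the arguments of $F$ stay in a fixed compact subset of its domain by \eqref{eq:bilip}, and $F$ is Lipschitz there. So their contribution grows by at most
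\[
C\iint_{\rm distant}\frac{|J\phi|}{s^2}\,ds\,dt\le C\int\Big(\frac{|\phi'(s)|}{|s|}+\frac{|\phi(s)|}{s^2}\Big)ds\le C\sum_rN_r(\phi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:far}]
We first find a majorant of $D$. Since $D\le0$ for $|s|>10$, consider a distant pair with $\eps\le|s|\le10$ and $|t|\le2$. Write $A=(a,b,z)$, $B=(a',b',z')$, and $\varpi:=\omega(|s|)\,\omega(\eps/|t|)$. The triples $A,B$ are uniformly bounded. As $|s-t|\ge|s|/2$, we get from \eqref{eq:pt}
\begin{equation}\label{eq:AB}
\begin{aligned}
|A|&\le C|s|\,\omega(|s|),&\qquad |b|+\Big|z-\frac{u_\eps(s)}s\Big|&\le C|t|\,\omega(|s|),\\
|B|&\le C\frac\eps{|t|}\,\omega\Big(\frac\eps{|t|}\Big),&|a'|+|z'|&\le C\frac\eps{|s|}\,\omega\Big(\frac\eps{|t|}\Big).
\end{aligned}
\end{equation}
By \eqref{eq:bilip} we only evaluate $\Psi$ on a fixed compact subset of its domain, so we may treat it as a map with bounded first and second derivatives. Put $\alpha:=\Psi(e+a,e+z)-e$ and $\alpha':=\Psi(e+a',e+z')-e$. Then $|\alpha|\le C|A|$, $|\alpha'|\le C(|a'|+|z'|)$, and by \eqref{eq:mixed}
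\[
\big|\Psi(e+a+a',e+z+z')-(e+\alpha+\alpha')\big|\le C|A|(|a'|+|z'|)\le C\eps\varpi .
\]
Lemma \ref{lem:large} therefore gives
\[
F(A+B)-F(A)-F(B)\le C(|\alpha|+|b|)(|\alpha'|+|b'|)+C\eps\varpi,
\]
and the same holds for $B^*$. Setting $\alpha_\eps(s):=\Psi(f_\eps'(s),f_\eps(s)/s)-e$ and using \eqref{eq:AB} we arrive at
\begin{equation}\label{eq:D1}
D\le C|\alpha_\eps(s)|\,|v_\eps'(t)|+C\eps\varpi .
\end{equation}

The last term is too large on its own, and we improve it in the middle of the neck. Let $X:=(|s|+\eps/|t|)\,|s|/|t|$. If $X\le1$, then $\eps\le|t|\le|s|\le1$. In this case $A$ and $B$ are small and normal, $B^*=-B$, and Lemma \ref{lem:small}(iii) yields
\[
D\le C|A||B|(|A|+|B|)\le C\eps\varpi X .
\]
Using \eqref{eq:D1} when $X>1$, we obtain in all cases
\begin{equation}\label{eq:D2}
D\le C|\alpha_\eps(s)|\,|v_\eps'(t)|+C\eps\varpi X^{1/3}.
\end{equation}
Now $X^{1/3}\le|s|^{2/3}|t|^{-1/3}+\eps^{1/3}|s|^{1/3}|t|^{-2/3}$. So the integral of $\varpi X^{1/3}s^{-2}$ over the pairs in question is at most
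\[
C\iint_{|t|\le|s|\le10}\omega\Big(\frac\eps{|t|}\Big)|s|^{-4/3}|t|^{-1/3}\,ds\,dt+C\int_1^\infty\omega(\eps\sigma)\,\sigma^{-4/3}\,d\sigma,
\]
which tends to $0$ by dominated convergence.

For the first term of \eqref{eq:D2} let $\alpha_0(s):=\Psi(f'(s),f(s)/s)-e$. The vector $e+\alpha_0(s)$ has length $1+O(s^2)$ and makes the angle $\vt(0,f(s))$ with $e$. Hence $\alpha_0/s^2\in L^1(-10,10)$ by \eqref{eq:ang0}. We have $\alpha_\eps=\alpha_0$ for $|s|\ge2\eps$, $\alpha_\eps=0$ for $|s|\le\eps$, and $|\alpha_\eps|\le C\eps\,\omega(2\eps)$ in between. Thus $\alpha_\eps/s^2\to\alpha_0/s^2$ in $L^1$. Moreover
\[
v_\eps'(\eps\tau)=\chi(\eps\tau)v'(\tau)+\eps\chi'(\eps\tau)v(\tau)\to v'(\tau)\quad\text{in }L^1(\R),
\]
because $v'\in L^1$ and $v$ tends to $0$ at infinity.

Substitute $t=\eps\tau$, which absorbs the factor $1/\eps$. We have shown that the integrands $D/|s-t|^2$, as functions of $(s,\tau)$, have majorants converging in $L^1(\R^2)$. By Fatou's lemma the upper limit of the integrals is at most the integral of the pointwise limit.

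To compute this limit, let $P(s):=(\iota\circ f)'(s)=(e+\alpha_0(s))/s^2$ for $|s|\le10$, and $P(s):=0$ otherwise. Let $Q(\tau):=g'(\tau)$. Since $A\to(u'(s),0,u(s)/s)$ and $B\to(0,v'(\tau),0)$, the limit is
\begin{equation}\label{eq:limit}
\tfrac12\Lambda(P,Q)+\tfrac12\Lambda(P,Q^*)-\Lambda(P,e)-s^{-2}\Lambda(e,Q).
\end{equation}
The functions $\Lambda(P,e)$ and $\Lambda(e,Q)$ are integrable on $\R$, as $W(p_i)<\infty$. Furthermore
\[
\int_\R\big(\langle Q,e\rangle-1\big)\,d\tau=0,\qquad\int_\R\big(\langle P,e\rangle-s^{-2}\big)\,ds=0,
\]
with absolute convergence. The first identity holds because $\langle v,e\rangle$ has compact support. For the second note that $\langle\iota(f(s)),e\rangle+1/s\to0$ as $s\to0$ and that $f(10)=f(-10)$. So $[-10,10]$ contributes $2/10$, and its complement contributes $-2/10$. Consequently \eqref{eq:limit} has the same integral as $\kappa(P,Q)$. This proves the lemma, since $\kappa$ is positively homogeneous in each variable and $\iota\circ f$ and $g$ parametrize $\tilde\gamma_1$ and $\tilde\gamma_2$.
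\end{proof}

\subsection{Non-round knots attract each other}\label{sec:points}
It remains to find points satisfying \eqref{eq:crit}. In the next two lemmas $\gamma$ is a bounded non-round knot of finite energy. The first one is in the spirit of the criteria for constancy in \cite{Br}.

\begin{lem}[Energy near the diagonal]\label{lem:diag}
There is $c>0$ with $\int_\gamma W_r\ge cr$ for all small $r>0$.
\end{lem}

\begin{proof}
Let $\Gamma_0:=T\times T'\in L^1(\gamma)$. By \eqref{eq:Gamma} and Lemma \ref{lem:curv}(ii), almost all $x,y$ with $d_\gamma(x,y)\le r$ satisfy
\[
|\Gamma_0(x)-\Gamma_0(y)|\le2W_r(x)+2W_r(y)+2r\,\frac{\vt(x,y)}{|x-y|^2}.
\]
Hence the mollification of $\Gamma_0$ at scale $r$ has total variation at most
\[
\frac C{r^2}\iint_{d_\gamma\le r}|\Gamma_0(x)-\Gamma_0(y)|\,dx\,dy\le\frac Cr\int_\gamma W_r .
\]
If the right-hand side tended to $0$ along a sequence $r\to0$, then $\Gamma_0$ would be constant. Since $T'=\Gamma_0\times T$ and $T\perp\Gamma_0$, the knot would be a circle.
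\end{proof}

For $t>0$ we define the truncated potential and its supremum,
\[
\varphi_p(t):=\int_\gamma\min\{\vt(p,y),t\}\,d\mu_p(y),\qquad\Phi(t):=\sup_{p\in\gamma}\varphi_p(t).
\]
By Fatou's lemma $\varphi_p(t)$ is lower semicontinuous in $p$, so $\Phi(t)$ is also the essential supremum. For $0<t\le\max\vt$ let $r(t)>0$ be the least value of $d_\gamma(x,y)$ among all pairs with $\vt(x,y)\ge t$.

\begin{lem}[Truncated potentials]\label{lem:trunc}
There is $c>0$ such that $\Phi(t)\ge ct/r(t)$ and $\Phi(t)\ge c\sqrt t$ for all small $t>0$.
\end{lem}

\begin{proof}
Let $x,y$ realize $r:=r(t)$. All pairs at distance at most $r$ have $\vt\le t$, so $W_r\le\Phi(t)$ everywhere. Let $z$ be the midpoint of a shortest arc between $x$ and $y$, and suppose that this arc runs from $x$ to $y$. The oriented circle through $x,z,y$ meets $\gamma$ at $x$ and $y$ at angles $\beta_x$ and $\beta_y$. The conformal angle of a circle vanishes, so $t\le\beta_x+\beta_y$.

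Let $\tilde z,\tilde y$ be the images of $z,y$ on $\gamma^x$. The circle becomes the line through these points, and so $\beta_x=\angle(\tilde y-\tilde z,T_x)$. Integrating the tangent of $\gamma^x$ from $\tilde z$ to $\tilde y$, we see that $\tilde y-\tilde z$ differs from a positive multiple of $T_x$ by at most $W_r(x)$. Also
\[
|\tilde y-\tilde z|=\frac{|y-z|}{|y-x||z-x|}\ge\frac cr .
\]
Thus $\beta_x\le CrW_r(x)$. In the same way $\beta_y\le CrW_r(y)$, and the first claim follows.

It implies the second claim if $r(t)\le\sqrt t$. If $r(t)>\sqrt t$, then $\varphi_p(t)\ge W_{\sqrt t}(p)$ for all $p$, and we use Lemma \ref{lem:diag}.
\end{proof}

\begin{prop}[Attracting points]\label{prop:points}
Let $\gamma_1,\gamma_2$ be bounded non-round knots of finite energy, and let $C_0>0$. Then $G(p_1,p_2)>C_0W(p_1)W(p_2)$ on a subset of $\gamma_1\times\gamma_2$ of positive measure.
\end{prop}

\begin{proof}
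Suppose that $G\le C_0W(p_1)W(p_2)$ almost everywhere. In particular, $G$ is finite almost everywhere. We use two elementary facts. By the uniform continuity of $\vt$, for each $t>0$ there is $M_t<\infty$ with
\begin{equation}\label{eq:Mt}
\mu_p\{\vt(p,\cdot)>t\}\le M_t\qquad\text{for all points $p$ of either knot.}
\end{equation}
Since $t\min\{a,b\}\ge\min\{a,t\}\min\{b,t\}$, we also have
\begin{equation}\label{eq:Gphi}
t\,G(p_1,p_2)\ge\varphi_{p_1}(t)\,\varphi_{p_2}(t).
\end{equation}

\emph{Step 1: $G$ is essentially bounded.} With $t_0:=1/(2C_0)$, all $a,b\in[0,\pi]$ satisfy
\[
C_0ab\le\tfrac12\min\{a,b\}+C_0\pi\big(a\,\mathbf 1_{b>t_0}+b\,\mathbf 1_{a>t_0}\big).
\]
Integrate this inequality, use \eqref{eq:Mt} and absorb $G/2$. We find a constant $C_2$ with
\[
G\le C_2\big(W(p_1)+W(p_2)\big)\quad\text{almost everywhere.}
\]
By Lemma \ref{lem:trunc} and Fubini's theorem we can fix $t$ and $p_2$ with $\varphi_{p_2}(t)\ge2C_2t$ and $W(p_2)<\infty$, such that this bound holds for almost every $p_1$. Then \eqref{eq:Mt} and \eqref{eq:Gphi} give
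\[
2C_2\big(W(p_1)-\pi M_t\big)\le2C_2\varphi_{p_1}(t)\le G(p_1,p_2)\le C_2\big(W(p_1)+W(p_2)\big).
\]
So $W$ is essentially bounded on $\gamma_1$, and by symmetry on $\gamma_2$. Hence $G$ is essentially bounded.

\emph{Step 2: The angles are quadratically small.} Let $\Phi_i$ and $r_i$ be the functions $\Phi$ and $r$ of $\gamma_i$. By Step 1 and \eqref{eq:Gphi}, $\Phi_1(t)\Phi_2(t)\le Ct$. Lemma \ref{lem:trunc} gives first $\Phi_i(t)\le C\sqrt t$ and then $r_i(t)\ge c\sqrt t$ for small $t$. This means that
\begin{equation}\label{eq:quad}
\vt(x,y)\le C\,d_{\gamma_i}(x,y)^2\qquad\text{on }\gamma_i\times\gamma_i,\quad i=1,2 .
\end{equation}

\emph{Step 3: $G$ is not integrable.} By \eqref{eq:quad} we have $\varphi_{p_1}(t)\ge W_{c\sqrt t}(p_1)$ for a small $c>0$. So Lemma \ref{lem:diag} gives $\int_{\gamma_1}\varphi_{p_1}(t)\,dp_1\ge c\sqrt t$ for $0<t\le\pi$. Since $G(p_1,p_2)=\int\varphi_{p_1}(\vt(p_2,y))\,d\mu_{p_2}(y)$, it follows that
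\[
\int_{\gamma_1}\int_{\gamma_2}G\,dp_2\,dp_1\ge c\int_{\gamma_2}\int_{\gamma_2}\frac{\sqrt{\vt(x,y)}}{|x-y|^2}\,dx\,dy .
\]
On the set $\{d_{\gamma_2}\le r\}$ we have $\sqrt\vt\ge c\vt/r$ by \eqref{eq:quad}. By Lemma \ref{lem:diag} this set contributes at least a fixed positive amount to the last integral, however small $r$ is. So the integral diverges, contrary to Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Almost all points are good. So Proposition \ref{prop:points} with $C_0=C_L$ provides points to which Theorem \ref{thm:glue} applies.
\end{proof}

\section{Minimizing sequences converge}\label{sec:exist}
\subsection{Cutting in an annulus of small energy}
\begin{lem}[Cutting Lemma]\label{lem:cut}
For each $M>0$ there are $\eta_0,C>0$ with the following property. Let $\gamma$ be a bounded knot with $E(\gamma)\le M$ that meets both $\overline{B_r(z)}$ and $\R^3\setminus B_{100r}(z)$, and suppose that
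\[
\eta:=\nu\big(B_{100r}(z)\setminus\overline{B_r(z)}\big)\le\eta_0 .
\]
\begin{enumerate}
\item[(i)] At most two disjoint subarcs of $\gamma$ join $\overline{B_r(z)}$ to $\R^3\setminus B_{100r}(z)$.
\item[(ii)] There are knots $\gamma',\gamma''$ with $[\gamma]=[\gamma']\#[\gamma'']$ and
\[
E(\gamma')\le\nu\big(\R^3\setminus B_{100r}(z)\big)+C\eta,\qquad E(\gamma'')\le\nu\big(\overline{B_r(z)}\big)+C\eta .
\]
\end{enumerate}
\end{lem}

Part (i) is a quantitative form of self-avoidance: near an almost double point each of many concentric annuli carries energy at least $\eta_0$.

\begin{proof}
\emph{Step 1: Straightening.} Let $z=0$ and $r=1$. Choose $p\in\gamma$ with $50<|p|<100$ and $V(p)\le\eta/50$, and rotate so that $T_p=e$. The M\"obius transformation $x\mapsto|p|^2(\iota(x-p)-\iota(-p))$ has norm $|p||x|/|x-p|$. This is less than $2$ for $|x|\le1$ and greater than $25$ for $|x|\ge100$. Apply it, and then translate the image of a point of $\gamma\cap\overline{B_1(0)}$ to the origin.

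We keep the name $\gamma$ for the resulting long knot. The image of $\overline{B_1(0)}$ lies in $B_4(0)$, and the image of $\R^3\setminus B_{100}(0)$ lies in $\{|x|>23\}$. Hence $\nu(\{4\le|x|\le23\})\le\eta$. Moreover $T_\infty=e$ and
\begin{equation}\label{eq:tilt}
\int_\gamma L(\angle(T_y,e))\,dy=|p|^2V(p)\le200\eta .
\end{equation}
Since $L\ge\sin$, the projection of $\gamma$ to $e^\perp$ has length at most $200\eta$. So $\gamma$ lies within distance $200\eta$ of the axis $\R e$.

\emph{Step 2: There are only two strands.} Put $t_x:=\langle x,e\rangle$. Let $\sigma$ be a component of $\gamma\cap\{5<t_x<22\}$ that meets $\{6\le t_x\le21\}$. One exists because $t_x$ runs from $-\infty$ to $\infty$. By Lemma \ref{lem:curv}, $\int_\sigma|T'|\le\int_\sigma k\le2\eta$. As $\sigma$ has length at least $1$, \eqref{eq:tilt} shows that $|T\times e|\le202\eta$ on $\sigma$. So $\sigma$ is a graph of slope $O(\eta)$ over the whole interval $(5,22)$.

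If there were a second such component, then for every $x\in\sigma$ it would contain a point $y$ with $t_y=t_x$ and $|x-y|\le400\eta$. This gives $k\ge c/\eta$ on $\sigma$, which is impossible for small $\eta_0$. The same argument applies for negative $t_x$.

Hence $\gamma\cap\{6\le|t_x|\le21\}$ is the graph of a normal function $u$ over the two intervals $I=\pm[6,21]$, traversed in the direction of $e$. By Lemma \ref{lem:graph}, $\|u\|_I\le C\eta$. Each arc in (i) contains one of the two points with $|t_x|=10$, which proves (i).

\emph{Step 3: Cutting.} Let $\chi$ be smooth with $\chi=1$ on $[-12,12]$ and $\chi=0$ outside $[-15,15]$. Define $\gamma'$ by replacing $\gamma\cap\{|t_x|\le21\}$ with the graph of $(1-\chi)u$. Define $\gamma''$ by replacing $\gamma\cap\{|t_x|\ge6\}$ with the graph of $\chi u$. Both functions are extended by zero. Then $[\gamma]=[\gamma']\#[\gamma'']$.

Let $N$ be the part of $\gamma'$ with $|t_x|<18$, respectively the part of $\gamma''$ with $|t_x|>9$. The complement of $N$ in the new knot is a subset of $\gamma$, and its $\nu$-measure obeys the bound claimed in (ii). It remains to show that the pairs $(x,y)$ with $x\in N$ contribute at most $C\eta$.

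If $|t_x-t_y|<1$, then either both points lie on a straight piece, where $\vt=0$, or both lie on the new graph over one interval $I$. Lemmas \ref{lem:graph} and \ref{lem:cutoff} bound this contribution by $C\eta$.

If $|t_x-t_y|\ge1$, then $T_x$ is within $C\eta$ of $e$, and the direction of $y-x$ is within $C\eta$ of $\pm e$. Hence
\[
L(\vt(x,y))\le L(\angle(T_y,e))+C\eta .
\]
The first term contributes at most $C\eta$, as one sees by integrating $|x-y|^{-2}$ in $x$ and using \eqref{eq:tilt}, which holds for the new knots with a larger constant. For the second term we need a bound on the integral of $|x-y|^{-2}$ over the relevant pairs. For $|t_y|\le21$, integrate in $x$ first and use Lemma \ref{lem:curv}(iii). For $|t_y|>21$, only points with $|t_x|<18$ can have $\vt(x,y)\neq0$. Here integrate in $y$ first and use the same lemma.
\end{proof}

\subsection{Existence and regularity}
We use three standard facts.
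\begin{itemize}
\item Every knot class is a finite connected sum of prime classes, uniquely up to order \cite{Sch}.
\item A knot that is sufficiently $C^1$-close to a given bounded knot lies in the same class \cite[Lemma 3.2]{DEJ}.
\item Every finite non-atomic measure on the unit sphere $\S^3\subset\R^4$ has a M\"obius image with centre of mass $0$ \cite{He,DE}.
\end{itemize}

\begin{prop}[Compactness]\label{prop:comp}
Let $\K$ be a non-trivial knot class such that $E[\K]<E[\K']+E[\K'']$ whenever $\K=\K'\#\K''$ with non-trivial $\K',\K''$. Then every minimizing sequence in $\K$ has a subsequence that, after M\"obius transformations, converges in $C^1$ to a minimizer in $\K$.
\end{prop}

\begin{proof}
Let $(\gamma_j)$ be a minimizing sequence with energy measures $\nu_j$, and put $m:=E[\K]$. By Lemma \ref{lem:curv}(iv), $m\ge\pi/4$.

\emph{Step 1: Normalization.} Regard $\gamma_j$ as a curve in the unit sphere, and arrange that $\nu_j$ has centre of mass $0$. Then the diameters of the $\gamma_j$ are bounded from below, and no weak limit of the $\nu_j$ has an atom of mass greater than $m/2$. Projecting stereographically from a point of $\gamma_j$ and using Lemma \ref{lem:curv}(iii), we see that the spherical lengths are bounded. Hence each $\gamma_j$ misses a spherical cap of fixed radius. Rotate the centre of this cap to the north pole and project from there.

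The $\gamma_j$ now lie in a fixed ball of $\R^3$, their lengths are bounded, and their diameters are bounded from below. Along a subsequence $\nu_j\rightharpoonup\nu_\infty$, where $\nu_\infty$ has mass $m$ and no atom of mass greater than $m/2$.

\emph{Step 2: There are no atoms.} Suppose that $a:=\nu_\infty(\{z\})>0$. Along a further subsequence there are radii $r_j\to0$ with
\[
\nu_j\big(\overline{B_{r_j}(z)}\big)\to a,\qquad\nu_j\big(\R^3\setminus B_{100r_j}(z)\big)\to m-a>0 .
\]
The Cutting Lemma gives knots $\gamma_j',\gamma_j''$ with $\K=[\gamma_j']\#[\gamma_j'']$. There are only finitely many such factorizations, so we may assume that the classes $\K':=[\gamma_j']$ and $\K'':=[\gamma_j'']$ do not depend on $j$. Then $E[\K']\le m-a$ and $E[\K'']\le a$. Both numbers are less than $m$, so neither class equals $\K$. Thus both are non-trivial, and $E[\K']+E[\K'']\le m$ contradicts the hypothesis.

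\emph{Step 3: Convergence.} By Lemma \ref{lem:curv}, a subarc of $\gamma_j$ of length $\ell$ starting at $x$ has total curvature at most $2\nu_j(\overline{B_\ell(x)})+C\ell$. Since $\nu_\infty$ has no atoms, the tangents of the constant speed parametrizations over $\R/\mathbb Z$ are equicontinuous. So a subsequence converges in $C^1$ to a regular closed curve $\gamma$.

Suppose that $\gamma$ has a double point $z$. Fix a small $r$ with $\nu_\infty(\overline{B_{100r}(z)})<\eta_0$. For large $j$, four disjoint subarcs of $\gamma_j$ join $\overline{B_r(z)}$ to $\R^3\setminus B_{100r}(z)$, contrary to Lemma \ref{lem:cut}(i). Hence $\gamma$ is a knot, and it belongs to $\K$. The energy densities converge pointwise off the diagonal, so $E(\gamma)\le m$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the trivial class a circle is a minimizer. For non-trivial $\K$ we use induction on the number of prime summands. If $\K=\K'\#\K''$ with non-trivial summands, then both contain minimizers by the induction hypothesis, and these are not round. Theorem \ref{thm:sub} gives $E[\K]<E[\K']+E[\K'']$. So Proposition \ref{prop:comp} yields a minimizer in $\K$.

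For the regularity we use hole filling \cite{Wi}. Let $\gamma$ be a minimizer, which we may take to be bounded. Its energy measure has no atoms, so the Cutting Lemma with $M=E[\K]+1$ applies for all $z\in\gamma$ and all $r$ below some $r_0>0$. If $r_0$ is small, then $E(\gamma'')<\pi/4$. Thus $\gamma''$ is trivial and $[\gamma']=\K$. The inequality $E(\gamma)\le E(\gamma')$ now implies
\[
\nu(B_{100r}(z))\le C\big(\nu(B_{100r}(z))-\nu(B_r(z))\big).
\]
Iteration gives $\nu(B_r(z))\le C_\gamma r^\alpha$, where $\alpha\in(0,1)$ depends only on $L$ and $M$. By Lemma \ref{lem:curv}(i) and (ii) the tangent is $\alpha$-H\"older continuous.
\end{proof}

Corollary \ref{cor:main} follows by applying Theorem \ref{thm:sub} to minimizers in $\K_1$ and $\K_2$.

\appendix
\section{Angles}\label{app:angles}
We prove two estimates for the energy density of a superposition, and then the bound for the kernel \eqref{eq:kappa}. For triples $A,B$ let $S:=|A|+|B|$ and
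\[
\mathcal R(A,B):=S\big(|A||\Delta_2B|+|B||\Delta_2A|+|\Delta_1A||\Delta_1B|\big)+|A||\Delta_1B|^2+|B||\Delta_1A|^2 .
\]
Note that $\mathcal R(A,B)\le CS|A||B|$.

\begin{lem}[Small slopes]\label{lem:small}
There is $\delta_0\in(0,1)$ such that all normal triples with $|A|,|B|\le\delta_0$ satisfy
\begin{enumerate}
\item[(i)] $F(A)\le C(|\Delta_2A|+|\Delta_1A|^2)$ and $|\Delta_2A|\le C(F(A)+|\Delta_1A|^2)$,
\item[(ii)] $F(A+B)\le F(A)+CF(B)+C\mathcal R(A,B)$,
\item[(iii)] $\frac12F(A+B)+\frac12F(A-B)\le F(A)+F(B)+C\mathcal R(A,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a small normal triple $A=(a,b,z)$ let $\xi,\eta$ be the unit vectors in the directions of $\Psi(e+a,e+z)$ and $e+b$, and let $\vt=\angle(\xi,\eta)$. Let $O$ be the smallest rotation that takes the direction of $\xi+\eta$ to $e$. Then
\[
\Theta(A):=\frac{\vt}{2\sin(\vt/2)}\,O(\eta-\xi)\in e^\perp
\]
depends smoothly on $A$, and $F=w\,L(|\Theta|)$ with the smooth even weight $w(A):=|e+a||e+b|/|e+z|^2$. Replacing $A$ by $-A$ amounts to the rotation by $\pi$ about $\R e$, so $\Theta$ is odd. Its linear part at $0$ is $\Delta_2A$.

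If $\Delta_2A=0$, then the directions of $e+a$ and $e+b$ are $\zeta\pm y+O(|\Delta_1A|^2)$, where $\zeta$ is the direction of $e+z$ and $y\perp\zeta$. Since $\Psi(\zeta+y,\zeta)=\zeta-y$, we get $|\Theta(A)|\le C|\Delta_1A|^2$ in this case. Taylor's formula in the coordinates $(z,\Delta_1A,\Delta_2A)$ therefore gives
\[
\Theta(A)=M(A)\Delta_2A+H(A)[\Delta_1A,\Delta_1A],
\]
where $M$ is smooth and even, $M(0)$ is the identity, and $H$ is smooth and odd. As $L(\vt)$ is comparable to $\vt$ for small $\vt$, this proves (i).

Since $M$ and $w$ are even, they change by at most $CS|B|$ between $A$ and $A\pm B$, and by at most $CS|A|$ between $B$ and $A\pm B$. Moreover $H$ is Lipschitz and $|H(A\pm B)|\le CS$. Hence
\[
|\Theta(A\pm B)-(\Theta(A)\pm\Theta(B))|\le C\mathcal R,\qquad S\big(|B||\Theta(A)|+|A||\Theta(B)|\big)\le C\mathcal R .
\]
These bounds give (ii). They also reduce (iii) to the inequality
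\[
\tfrac12L(|X+Y|)+\tfrac12L(|X-Y|)\le L(|X|)+L(|Y|)
\]
for small vectors $X,Y$. To prove it let $|Y|\le|X|$. The mean of $|X\pm Y|$ is at most $(|X|^2+|Y|^2)^{1/2}\le|X|+|Y|/2$. Write $L(r)=L'(0)r+q(r)$ with $|q'(r)|\le Cr$. Then the left-hand side is at most $L(|X|)+L'(0)|Y|/2+C|X||Y|$. This suffices because $L'(0)>0$.
\end{proof}

A map $Z$ with Lipschitz derivative on a convex set satisfies
\begin{equation}\label{eq:mixed}
|Z(P+X+X')-Z(P+X)-Z(P+X')+Z(P)|\le C|X||X'| .
\end{equation}

\begin{lem}[Bounded slopes]\label{lem:large}
For $x,y,x',y'$ in a bounded subset of $\R^3$,
\[
\Lambda(e+x+x',e+y+y')\le\Lambda(e+x,e+y)+\Lambda(e+x',e+y')+C(|x|+|y|)(|x'|+|y'|).
\]
\end{lem}

\begin{proof}
If $|x|+|y|$ or $|x'|+|y'|$ exceeds a fixed small number, this follows from the Lipschitz continuity of $\Lambda\ge0$. Near $(e,e)$ we have
\[
\Lambda(a,b)=L'(0)\,|a\times b|+|a||b|\,q\Big(\frac{|a\times b|}{|a||b|}\Big),\qquad q(r):=L(\arcsin r)-L'(0)r .
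\]
Since $q\in C^2$ and $q'(0)=0$, the second summand has a Lipschitz derivative. Both it and $a\times b$ vanish at $(e,e)$. Apply \eqref{eq:mixed} to these two maps and use the triangle inequality.
\end{proof}

\begin{lem}[Attraction of small angles]\label{lem:kernel}
There are $c_1,C_1>0$, depending only on $L$, such that unit vectors $\xi,\eta$ with $\vt_1=\angle(\xi,e)$ and $\vt_2=\angle(\eta,e)$ satisfy
\[
\kappa(\xi,\eta)\le-c_1\min\{\vt_1,\vt_2\}+C_1\vt_1\vt_2 .
\]
\end{lem}

\begin{proof}
As $\kappa$ is symmetric, let $\vt_2\le\vt_1$. The angles $\psi_+:=\angle(\xi,\eta)$ and $\psi_-:=\angle(\xi,\eta^*)$ satisfy $|\psi_\pm-\vt_1|\le\vt_2$ and $\cos\psi_++\cos\psi_-=2\cos\vt_1\cos\vt_2$. For $\varrho(\vt):=\sqrt{1-\cos\vt}$ this gives
\[
\tfrac12\varrho(\psi_+)+\tfrac12\varrho(\psi_-)\le\sqrt{1-\cos\vt_1\cos\vt_2}\le\sqrt{\varrho(\vt_1)^2+\varrho(\vt_2)^2}\le\varrho(\vt_1)+\tfrac12\varrho(\vt_2).
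\]
Write $L=\lambda\varrho+q$ with $\lambda:=\sqrt2\,L'(0)>0$, so that $|q'(\vt)|\le C\vt$. Then
\[
\tfrac12L(\psi_+)+\tfrac12L(\psi_-)\le L(\vt_1)+\tfrac\lambda2\varrho(\vt_2)+C\vt_1\vt_2 .
\]
On the other hand,
\[
L(\vt_1)\cos\vt_2+L(\vt_2)\cos\vt_1\ge L(\vt_1)+\lambda\varrho(\vt_2)-C\vt_1\vt_2 .
\]
Subtract, and use $\varrho(\vt_2)\ge\sqrt2\,\vt_2/\pi$.
\end{proof}

For the non-admissible integrand $L=1-\cos$ one computes $\kappa=(1-\cos\vt_1)(1-\cos\vt_2)\ge0$. This is why our construction gives no gain for the M\"obius energy itself.

\section{Lipschitz graphs}\label{app:graphs}
Here $u,v$ are normal $C^1$-functions on a compact interval $I$. By scaling we may assume $|I|=1$ in the proofs. The definition of the norm and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:R}
\iint_{I\times I}\frac{\mathcal R(Ju,Jv)}{|s-t|^2}\,ds\,dt\le C\|u\|_I\|v\|_I\big(\|u\|_I+\|v\|_I\big).
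\end{equation}

\begin{lem}[Energy of a graph]\label{lem:graph}
Let $\sup_I|u'|\le\delta_0/2$. Then $E(\graph u)\le C(\|u\|_I+\|u\|_I^2)$. If $\graph u$ is a subarc of a knot of finite energy, then also
\[
\|u\|_I\le C\Big(E(\graph u)+\frac1{|I|}\int_I|u'|+\frac1{|I|}\sup_I|u|\Big).
\]
The constants depend only on $L$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:small}(i). For the second let $x=se+u(s)$, and let $k_I(s)$ be the supremum of $|\Gamma(x,y)|$ over $y\in\graph u$. By Lemma \ref{lem:curv}(ii), for almost every $s$ the function $\Gamma(x,\cdot)$ extends continuously across $x$. Its variation on the graph is given by \eqref{eq:Gamma}. At the more distant endpoint its norm is at most $C(|u'(s)|+\int_I|u'|)$. Hence
\[
K:=\int_Ik_I\le C\Big(E(\graph u)+\int_I|u'|\Big).
\]
By the definition of $\Gamma$,
\[
\Big|u'(s)-\frac{u(s)-u(t)}{s-t}\Big|\le Ck_I(s)|s-t| .
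\]
Since $u'$ is absolutely continuous, it follows that $|u''|\le Ck_I$ almost everywhere. So $\beta:=\osc_Iu'\le C\min\{K,1\}$, and $\sup_I|u'|\le\beta+\int_I|u'|$. It also follows that $|\Delta_1Ju|\le C(k_I(s)+k_I(t))|s-t|$. Therefore
\[
\iint_{I\times I}\frac{|\Delta_1Ju|^2}{|s-t|^2}\,ds\,dt\le C\int_I\int_\R\min\Big\{k_I(s)^2,\frac{\beta^2}{h^2}\Big\}\,dh\,ds\le C\beta K\le C\min\{K^2,K\}.
\]
Finally, Lemma \ref{lem:small}(i) bounds the term with $\Delta_2$ in $\|u\|_I$ by $C(E(\graph u)+K)$.
\end{proof}

\begin{lem}[Cut-off Lemma]\label{lem:cutoff}
If $\chi$ is smooth with $|\chi^{(j)}|\le M|I|^{-j}$ on $I$ for $0\le j\le3$, then $\|\chi u\|_I\le CM\|u\|_I$.
\end{lem}

\begin{proof}
Only the term with $\Delta_2$ needs an argument. With bars denoting the mean of the values at $s$ and $t$,
\[
\Delta_2J(\chi u)=\bar\chi\,\Delta_2Ju+\bar u\,\Delta_2J\chi+\tfrac12(\chi(s)-\chi(t))\,\Delta_1Ju+\tfrac12(u(s)-u(t))\,\Delta_1J\chi .
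\]
Now use $|\Delta_2J\chi|\le CM|s-t|^2$, $|\Delta_1J\chi|\le M|s-t|$, and the Cauchy--Schwarz inequality for the third summand.
\end{proof}

\end{document}
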